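\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\para}[1]{\par\bigskip\refstepcounter{subsubsection}\noindent{\bf\thesubsubsection}\ {\it #1.}\ }
\newtheorem*{thm}{Theorem}
\newtheorem*{pro}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{fac}{Fact}
\theoremstyle{remark}
\newtheorem*{rak}{Remark}
\renewcommand{\labelenumi}{{\rm\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\mG}{\mathfrak{m}}
\newcommand{\nG}{\mathfrak{n}}
\newcommand{\sG}{\mathfrak{s}}

\title{The nilpotent part of the local Langlands correspondence modulo $\ell$, seen from Iwahori level}
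\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a local field with residue field $\F_q$, and let $\ell$ be a prime modulo which $q$ has order $d$. Dat proved that the Lubin--Tate tower and its Lefschetz operator realize Vign\'eras' correspondence, nilpotent part included, for unipotent $\overline\F_\ell$-representations of $\GL_d(K)$. We give a short local proof, based on a computation with Kummer classes at Iwahori level and on two short exact sequences.
\end{abstract}

\tableofcontents

\section{Main theorem}

Throughout, $K$ is a non-archimedean local field of any characteristic, $\OC$ is its valuation ring, $\varpi$ a uniformizer and $\F_q$ the residue field. We fix a prime $\ell\nmid q$ and an integer $d\geq 1$, and we set
$$\Lambda:=\overline\F_\ell,\qquad G:=\GL_d(K),\qquad \Gamma:=D^\times\times W_K,$$
with $D$ the central division $K$-algebra of invariant $1/d$ and $W_K$ the Weil group. The Lubin--Tate tower of height $d$ has a compactly supported cohomology complex $R\Gamma_c$, which is a complex of $\Z_\ell$-representations of $G\times\Gamma$ \cite{lt}. It carries a Lefschetz operator $L:R\Gamma_c\to R\Gamma_c[2](1)$ \cite{lefschetz}. A smooth $\Lambda$-representation $\pi$ of $G$ of finite length thus gives a graded representation of $\Gamma$ with an operator:
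$$R^*_\pi:=\mathcal{H}^*\big(R\mathrm{Hom}_{\Z_\ell G}(R\Gamma_c,\pi)\big),\qquad L^*_\pi:R^*_\pi\longrightarrow R^{*+2}_\pi(1).$$
This note gives a new proof of the main theorem of \cite{Dat}.

\begin{thm}[Dat]
If $q$ has order $d$ in $\F_\ell^\times$, then every irreducible unipotent $\Lambda$-representation $\pi$ of $G$ satisfies, gradings being ignored,
$$(R^*_\pi,L^*_\pi)^{\rm ss}\simeq|\LJ(\pi)|\otimes(\sigma^{\rm ss}(\pi),L(\pi)).$$
\end{thm}

Here \emph{unipotent} means that $\pi$ is in the block of the trivial representation, or equivalently \cite[IV.6]{Viginduced} that it is a subquotient of an unramified principal series. The Langlands--Jacquet transfer $\LJ(\pi)$ of \cite{jlmodl} turns out to be, up to sign, a true representation $|\LJ(\pi)|$ of $D^\times$. The pair $(\sigma^{\rm ss}(\pi),L(\pi))$ is the transposed Weil--Deligne parameter given by Vign\'eras' correspondence, normalized as in \cite{Dat}. Both are recalled in \ref{corresp}. The semisimplification of a pair $(V,L)$ with $L$ nilpotent is the pair whose underlying representation is semisimple and for which all the $\ker L^m$ have the same classes in the Grothendieck group. Knowing these classes amounts to knowing those of the primitive parts of Deligne's filtration.

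\medskip

The proof in \cite{Dat} is the only earlier one that we know. (The sequel \cite{limit} concerns the case $q\equiv 1 \bmod \ell$.) It starts by describing the unipotent summand of $R\Gamma_c$. This requires an integral form of the unipotent block, Boyer's theorem \cite{Boyer} or the Faltings--Fargues isomorphism, and a torsion-freeness theorem imported from Deligne--Lusztig varieties. The summand is then split in the derived category. Finally $R^*_\pi$ and $L^*_\pi$ are extracted from Ext computations in the manner of Orlik and from the spectral sequence of the Schneider--Stuhler resolution. None of these steps is needed below.

Our argument rests on one observation: \emph{on $R^*_{\tau\times\tau'}$, the Weil group only sees the support of the last factor $\tau'$.} In section \ref{sec:rep} we place each relevant $\pi$, other than a character, in two products $\tau\times\tau'$ and $\tau'\times\tau$, next to a representation with one segment fewer. In section \ref{sec:coh} we prove the observation for principal series. Only Iwahori level matters there, and the cohomology at that level is an exterior algebra with explicit Hecke operators. In section \ref{sec:proof} we note that each Frobenius eigenvalue is absent from one of the two products. A connecting homomorphism then removes one segment, compatibly with $L$, and we end up with a character.

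\medskip

Several ideas come from \cite{Dat}: the labelling by subsets of $\Z/d\Z$, the decomposition by eigenvalues of a Frobenius and of a uniformizer of $D$, and the use of the Gross--Hopkins period map to start an induction. No statement proved there is used. Besides general facts on smooth representations and \'etale cohomology, we quote the classification by multisegments and the basic properties of the two correspondences (\ref{classif}, \ref{corresp}), three properties of the tower (\ref{tower}), Drinfeld's regularity theorem and the cohomology of a semistable singularity (\ref{algebra}).

For $d=1$ the theorem is contained in Fact \ref{tower}. \emph{From now on $q$ has order $d\geq2$ modulo $\ell$.} In particular $\ell\nmid q-1$.

\section{Unipotent representations}\label{sec:rep}

\subsection{Multisegments}

\para{Products and exponents}\label{products}
Let $\nu:K^\times\to\Lambda^\times$ be the absolute value, a character of order $d$. For representations $\tau$ of $\GL_n(K)$ and $\tau'$ of $\GL_{n'}(K)$ of finite length, $\tau\times\tau'$ denotes the unnormalized induction of $\tau\otimes(\nu\circ\det)^{-n}\tau'$ from the upper block triangular subgroup. A sequence $(\chi_1,\dots,\chi_n)$ of characters of $K^\times$ is an \emph{exponent} of $\tau$ if $\bigotimes_a\chi_a\nu^{1-a}$ occurs in the coinvariants of $\tau$ under the upper unitriangular subgroup.

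Twisting each representation of each $\GL_n(K)$ by $\nu^{(n-1)/2}\circ\det$ turns these notions into the usual normalized ones. So the following hold, see \cite[II.2, II.3.8]{Vig} and \cite[\S\S1--2]{MS}.
\begin{enumerate}
\item The class of a product in the Grothendieck group does not depend on the order of the factors.
\item The exponents of $\tau\times\tau'$, with multiplicities, are the shuffles of an exponent of $\tau$ with an exponent of $\tau'$ (geometric lemma).
\item Let $\tau,\tau',\pi$ be irreducible, with $\pi$ a subrepresentation of $\tau\times\tau'$ or a quotient of $\tau'\times\tau$. Then an exponent of $\tau$ followed by an exponent of $\tau'$ is an exponent of $\pi$ (first and second adjunction).
\end{enumerate}

\para{The classification}\label{classif}
A subquotient of $\chi_1\times\dots\times\chi_n$, where the $\chi_a$ are unramified characters of $K^\times$, is said to have \emph{support} the multiset $\{\chi_1,\dots,\chi_n\}$. A \emph{segment} is a sequence $\Delta=(\chi,\chi\nu,\dots,\chi\nu^{n-1})$ with $\chi$ unramified, and $Z(\Delta)$ is the character $\chi\circ\det$ of $\GL_n(K)$. For a multisegment $\mG=\{\Delta_1,\dots,\Delta_r\}$, taken in any order, put
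$$M(\mG):=Z(\Delta_1)\times\dots\times Z(\Delta_r).$$
The support of $\mG$ is the multiset of all terms of its segments. Let $\lambda_\mG$ be the transpose of the partition formed by their lengths. Its first part is $r$.

\begin{fac}[{\cite[V]{Viginduced}, \cite[\S9]{MS}}]
Let $\sG$ be a multiset of $n$ unramified characters.
\begin{enumerate}
\item There is a bijection $\mG\mapsto Z(\mG)$, compatible with unramified twists, from multisegments with support $\sG$ to irreducible representations with support $\sG$.
\item $Z(\mG)$ occurs once in $M(\mG)$. Any other constituent $Z(\nG)$ has $\lambda_\nG<\lambda_\mG$ for the dominance order. In particular $\nG$ has at most as many segments as $\mG$.
\item If $n<d$, so that $\ell$ is banal for $\GL_n(K)$, then $Z(\mG)$ embeds in the product of the elements of $\sG$ in some order.
\end{enumerate}
\end{fac}

We call \emph{cycle} the support $\{\chi,\chi\nu,\dots,\chi\nu^{d-1}\}$ of a segment of length $d$.

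\para{The two correspondences}\label{corresp}
Fix a uniformizer $\Pi$ of $D$ and a geometric Frobenius $\varphi\in W_K$. An unramified character $\chi$ of $K^\times$ defines unramified characters $\chi_D$ of $D^\times$ and $\chi_W$ of $W_K$, by $\chi_D(\Pi)=\chi_W(\varphi)=\chi(\varpi)$.

Vign\'eras' correspondence \cite[1.8]{VigLanglands} is obtained by lifting segments to characteristic zero. In the normalization of the theorem, it reads as follows. For $\pi=Z(\mG)$, the pair $(\sigma^{\rm ss}(\pi),L(\pi))$ is the direct sum, over the segments $(\chi,\dots,\chi\nu^{n-1})$ of $\mG$, of the Jordan blocks
$$(\chi\nu^{n-1})_W\xrightarrow{\ L\ }\cdots\xrightarrow{\ L\ }(\chi\nu)_W\xrightarrow{\ L\ }\chi_W\xrightarrow{\ L\ }0 .$$
The map $\LJ$ is a homomorphism of Grothendieck groups which vanishes on properly induced representations and sends $\chi\circ\det$ to $(-1)^{d-1}\chi_D$ \cite[Thms 1.2.3 and 3.1.4]{jlmodl}.

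By Fact \ref{classif} ii), the class of $Z(\mG)$ is an integral combination of classes $[M(\nG)]$ with the same support. If this support is not a cycle, every such $\nG$ has at least two segments. Hence
\begin{equation}\label{LJzero}
\LJ(Z(\mG))=0\quad\text{if the support of $\mG$ is not a cycle.}
\end{equation}

\subsection{Representations supported on a cycle}

\para{Parametrization and decomposition numbers}\label{param}
Up to a twist, the only cycle is the set of powers of $\nu$, which we identify with $\Z/d\Z$. Let $A$ be either $\Z/d\Z$ or an \emph{arc}, that is, the support of a segment of length $<d$.

A multisegment with support $A$ is determined by the set $C\subseteq A$ of the first terms of its segments. If $A=\Z/d\Z$, then $C$ is any non-empty subset. If $A$ is an arc, then $C$ is any subset containing the first term of $A$. Only such subsets are considered below. We write $\pi_{A,C}$ and $M_{A,C}$ for the corresponding $Z(\mG)$ and $M(\mG)$, and we omit $A$ when it is $\Z/d\Z$. For instance $\pi_{\{j\}}=\nu^j\circ\det$.

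For an ordering $w$ of the set $A$, put
$$C(w):=\{c\in A:\ c-1\text{ does not appear before $c$ in }w\}.$$

\begin{lem}
The exponents of $\pi_{A,C}$ are the orderings $w$ with $C(w)=C$, each with multiplicity one. Moreover
\begin{equation}\label{decomp}
[M_{A,C}]=\sum_{C'\subseteq C}[\pi_{A,C'}].
\end{equation}
\end{lem}

\begin{proof}
By \ref{products} ii), the exponents of $M_{A,C}$ are the $w$ with $C(w)\subseteq C$, each occurring once. All the $\pi_{A,C}$ occur in the principal series $M_{A,A}$. So a given $w$ is an exponent of exactly one $\pi_{A,C}$, with multiplicity one. This representation occurs in $M_{A,C}$, whence $C(w)\subseteq C$. It also occurs in $M_{A,C(w)}$, which has $w$ as an exponent, whence $|C|\leq|C(w)|$ by Fact \ref{classif} ii). Thus $C=C(w)$.

The condition $C(w)=C'$ prescribes an orientation of the edges $\{c-1,c\}$ of a path or of a $d$-gon. Unless $C'=\Z/d\Z$, this orientation has no directed circuit, so some $w$ satisfies the condition. The multiplicity of $\pi_{A,C'}$ in $M_{A,C}$ is then that of $w$, as claimed in (\ref{decomp}). For $C'=\Z/d\Z$, the multiplicity is given directly by Fact \ref{classif} ii).
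\end{proof}

For $A=\Z/d\Z$ this is also proved in \cite[2.1.2]{Dat}, where $\pi_C$ is labelled by the complement of $C$. Inverting (\ref{decomp}) gives $[\pi_C]=\sum_{\emptyset\neq C'\subseteq C}(-1)^{|C\setminus C'|}[M_{C'}]$. Only singletons contribute to $\LJ$, so
\begin{equation}\label{LJC}
|\LJ(\pi_C)|=\bigoplus_{j\in C}\nu_D^j .
\end{equation}

\para{Cutting the cycle in two}\label{cut}
Suppose that $C\subseteq\Z/d\Z$ contains $0$ and $a$, with $0<a<d$. Put
$$A:=\{0,\dots,a-1\},\quad A':=\{a,\dots,d-1\},\quad \tau:=\pi_{A,C\cap A},\quad\tau':=\pi_{A',C\cap A'}.$$

\begin{lem}
There are exact sequences
\begin{gather}
0\to\pi_{C\setminus\{a\}}\to\tau\times\tau'\to Q\to0,\label{seq1}\\
0\to Q'\to\tau'\times\tau\to\pi_{C\setminus\{a\}}\to0.\label{seq2}
\end{gather}
Both $Q$ and $Q'$ contain $\pi_C$ once, and their other constituents $\pi_{C'}$ have $0\notin C'$.
\end{lem}

\begin{proof}
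Expand both sides of $[M_C]=[M_{A,C\cap A}\times M_{A',C\cap A'}]$ by (\ref{decomp}). By induction on the sets $C$ containing $\{0,a\}$, we get
$$[\tau\times\tau']=[\tau'\times\tau]=\sum_{C'\cup\{0,a\}=C}[\pi_{C'}].$$
The only terms with $0\in C'$ are $\pi_C$ and $\pi_{C\setminus\{a\}}$. Now pick exponents $w$ of $\tau$ and $w'$ of $\tau'$. In the concatenation $ww'$, the letter $a-1$ comes before $a$ and the letter $d-1$ comes after $0$, so $C(ww')=C\setminus\{a\}$. By \ref{products} iii) and Lemma \ref{param}, any irreducible subrepresentation of $\tau\times\tau'$ and any irreducible quotient of $\tau'\times\tau$ is $\pi_{C\setminus\{a\}}$.
\end{proof}

\section{The cohomology at Iwahori level}\label{sec:coh}

\subsection{The tower and its Kummer classes}

\para{Conventions and known facts}\label{tower}
Let $B=TU$ be the upper triangular Borel subgroup of $G$. Let $\Iw\subset\GL_d(\OC)$ be the preimage of the upper triangular subgroup $\bar B$ of $\GL_d(\F_q)$. Its pro-order is prime to $\ell$. Let $\Gamma^0\subset\Gamma$ be the product of $\OC_D^\times$ and the inertia group.

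For an open subgroup $V\subseteq\Iw$, let $\MC_V$ be the Lubin--Tate space of level $V$ over a completed algebraic closure of $K$ \cite[3.1]{lt}. It is smooth of dimension $d-1$, and is a disjoint union indexed by the height $h\in\Z$ of the rigidifying quasi-isogeny. The group $G$ acts on the right on level structures, hence on the left on cohomology. The group $G\times\Gamma$ translates heights. With the normalizations of \cite{Dat}, an element $(g,\delta,w)$ preserves them exactly when $|\det g|=|\mathrm{Nrd}\,\delta|\,|w|$, where $|\varphi|=q^{-1}$. So on the algebra $\FC$ of all $\Lambda$-valued functions of the height,
\begin{equation}\label{height}
\Gamma^0\text{ acts trivially},\qquad\varphi\text{ acts as }\Pi,\qquad g\in G\text{ acts as }\Pi^{-\mathrm{val}\det g}.
\end{equation}

\begin{fac}
Let $\pi$ be a $\Lambda$-representation of $G$ of finite length.
\begin{enumerate}
\item The space $R^*_\pi$ is finite dimensional.
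\item For $\chi$ unramified, $R^*_{(\chi\circ\det)\otimes\pi}\simeq(\chi_D\otimes\chi_W)\otimes R^*_\pi$, compatibly with $L$.
\item For the trivial representation $\mathbf 1$, we have $R^{-2k}_{\mathbf 1}=1\otimes\nu_W^k$ if $0\leq k\leq d-1$, and the other degrees vanish. The map $L:R^{-2k}_{\mathbf 1}\to R_{\mathbf 1}^{-2k+2}(1)$ is bijective if $1\leq k\leq d-1$.
\end{enumerate}
\end{fac}

Point i) is \cite[Prop.~2.1.5]{ltmodl}. Point ii) expresses that the complex is induced from its height zero part \cite[(3.5.2)]{lt}. As for iii), the period map identifies the derived $G$-coinvariants of $R\Gamma_c$ with the cohomology of $\mathbb P^{d-1}$ \cite[A.1.1]{ltmodl}, and $L$ is by definition the cup-product with the Chern class of the tautological sheaf of this projective space \cite[2.2.4]{lefschetz}.

Put $H^*:=\varinjlim_V H^*(\MC_V,\Lambda)$ and $H_c^*:=\varinjlim_V H_c^*(\MC_V,\Lambda)$. The second space is the cohomology of $R\Gamma_c\otimes^{\mathbb L}_{\Z_\ell}\Lambda$. The first is an algebra on which $G\times\Gamma$ acts by automorphisms. We shall compute its subalgebra
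$$\HH:=(H^*)^{\Iw}=H^*(\MC_{\Iw},\Lambda).$$
Poincar\'e duality gives an invariant pairing between $H^*(d-1)$ and $H^*_c$, which identifies $\HH(d-1)$ with the linear dual of $(H_c^*)^{\Iw}$.

\para{Kummer classes of isogenies}\label{kummer}
On Drinfeld's formal models \cite{Drinfeld} of large enough level, each lattice $E\subset K^d$ defines a formal $\OC$-module $X_E$, the universal one being attached to $E_0:=\OC^d$. Each inclusion $E\subseteq E'$ defines an isogeny $X_E\to X_{E'}$, and $g\in G$ pulls it back to $X_{gE}\to X_{gE'}$.

A connected component of such a model is the formal spectrum of a strictly henselian ring. The derivative of the isogeny is an element of this ring which divides a power of $\varpi$. It is well defined up to a unit, and units are $\ell$-th powers. So it has a canonical Kummer class in $H^1(1)$. This class is fixed by $\Gamma$, which changes neither the formal modules nor their level structures. Choosing a basis of $\Lambda(1)$, we get a class $y(E,E')\in H^1$, and
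\begin{equation}\label{galois}
\text{$\Gamma^0$ and $\Pi$ fix $y(E,E')$, while $\varphi$ multiplies it by $q$.}
\end{equation}
The definition also gives
$$g\,y(E,E')=y(gE,gE'),\quad y(E,E'')=y(E,E')+y(E',E''),\quad y(E,\varpi^{-1}E)=0,$$
the last equality because the constant $\varpi$ has an $\ell$-th root in the base field.

Choose a coordinate on $X_{E_0}$ at level zero, and let $\eta(v)$, for $v\in\varpi^{-1}E_0/E_0$, be the coordinates of the $\varpi$-torsion points given by the level structure. If $E_0\subseteq E'\subseteq\varpi^{-1}E_0$, the kernel of $X_{E_0}\to X_{E'}$ is the divisor formed by the $\eta(v)$ with $v\in E'/E_0$. By Weierstrass preparation,
\begin{equation}\label{deriv}
\text{the derivative of $X_{E_0}\to X_{E'}$ is a unit times}\prod_{0\neq v\in E'/E_0}\eta(v).
\end{equation}
The non-zero vectors of a plane are partitioned by its lines. Translating by $G$, we deduce that
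\begin{equation}\label{harmonic}
y(E,E'')=\sum_{E\subsetneq E'\subsetneq E''}y(E,E')\qquad\text{whenever }E''/E\simeq(\OC/\varpi)^2.
\end{equation}

\para{The cohomology algebra}\label{algebra}
Let $e_1,\dots,e_d$ be the standard basis of $K^d$. Define $r\in G$ by $re_i=e_{i+1}$ for $i<d$ and $re_d=\varpi^{-1}e_1$. The lattices $E_i:=r^iE_0$ form an increasing chain whose stabilizer is $\Iw$, and $r$ normalizes $\Iw$. Put
$$y_i:=y(E_{i-1},E_i)\in\HH .$$
Then $ry_i=y_{i+1}$, and any $d$ consecutive $y_i$ have sum zero. In particular $y_{i+d}=y_i$.

\begin{lem}
$\HH$ is the exterior algebra over $\FC$ on any $d-1$ of the classes $y_1,\dots,y_d$.
\end{lem}

\begin{proof}
We work at a fixed height. By \cite[Prop.~4.3]{Drinfeld}, the ring $\RC$ of the formal model of level $\varpi$ is a complete regular local ring of dimension $d$, with regular parameters $z_i:=\eta(\varpi^{-1}e_i)$. The group $\bar B$ acts faithfully on $\RC$ and fixes the elements
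$$x_i:=\prod_{v\in(E_i/E_0)\setminus(E_{i-1}/E_0)}\eta(v)\qquad(1\leq i\leq d).$$
By (\ref{deriv}), the Kummer class of $x_i$ is $y_i$, and $x_1\cdots x_d$ is $\varpi$ times a unit. This unit is $\bar B$-invariant. After dividing $x_d$ by it, we get a homomorphism
$$\RC':=\breve\OC[[X_1,\dots,X_d]]/(X_1\cdots X_d-\varpi)\longrightarrow\RC^{\bar B},\qquad X_i\mapsto x_i,$$
where $\breve\OC$ is the completed maximal unramified extension of $\OC$.

The initial form of $\eta(v)$ is $\sum v_jz_j$, where the $v_j\in\F_q$ are the coordinates of $v$. So the initial form of $x_i$ is a polynomial in $z_1,\dots,z_i$ which, up to a scalar, is monic of degree $q^i-q^{i-1}$ in $z_i$. Hence $\RC/(x_1,\dots,x_d)$ has length at most $\prod_i(q^i-q^{i-1})=|\bar B|$, and the $\RC'$-module $\RC$ is generated by $|\bar B|$ elements. Both rings are domains of dimension $d$, so $\RC'$ injects into $\RC$. Comparing degrees, $\RC'$ and $\RC^{\bar B}$ have the same fraction field. As $\RC'$ is regular, hence normal, $\RC'=\RC^{\bar B}$.

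Thus each height contributes to $\MC_\Iw$ the space $\{X_1\cdots X_d=\varpi,\ |X_i|<1\}$. By \cite[\S3]{Berkovich}, its cohomology is the stalk at the origin of the nearby cycles of the semistable scheme with the same equation. This stalk is the exterior algebra on the Kummer classes of the $X_i$, subject to the single relation that their sum is zero, see \cite{RZ} and \cite[\S3]{Illusie}.
\end{proof}

The semistable equation is well known, see \cite{TY}. We derived it in order to cover every $K$ and to identify the $y_i$. The $x_i$ are modelled on M\`ui's invariants \cite{Mui}.

\subsection{Hecke operators and principal series}

\para{The Hecke action}\label{hecke}
For $g\in G$, let $\theta_g$ be the endomorphism of $\HH$ which applies $g$ and then averages over $\Iw$. We have $\theta_g\theta_{g'}=\theta_{gg'}$ whenever $\Iw\,g\,\Iw\,g'\,\Iw=\Iw\,gg'\,\Iw$. This is the case if $g$ is a power of $r$, or if $g$ and $g'$ are permutations whose lengths add up.

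For $0\leq a\leq d$, let $t_a:=\mathrm{diag}(1,\dots,1,\varpi,\dots,\varpi)$, with $a$ entries equal to $1$. For $J\subseteq\{1,\dots,d-1\}$, let $y_J$ be the ordered product of the $y_i$, $i\in J$, and let $m_a(J):=|J\cap[1,a]|$. Then $\HH=\bigoplus_J\FC y_J$. List the sets $J$ by non-decreasing sum of their elements, and filter $\HH$ by the corresponding partial sums.

\begin{lem}
This filtration is stable under $\Gamma$ and under the $\theta_{t_a}$. On the graded piece $\FC y_J$, the group $\Gamma^0$ acts trivially and
$$\varphi=q^{|J|}\,\Pi,\qquad\theta_{t_a}=\big(q^{m_a(J)}\,\Pi\big)^{a-d}.$$
\end{lem}

\begin{proof}
The assertions on $\Gamma$ follow from (\ref{height}) and (\ref{galois}).

Let $s_i$ be the transposition $(i,i+1)$, with $1\leq i<d$. Let $\HH_i\subset\HH$ be the $\FC$-subalgebra generated by the $y_j$ with $j\neq i,i+1$, $1\leq j\leq d$. It contains $y_i+y_{i+1}$, and $\HH=\HH_i\oplus\HH_iy_i$. The elements of $\Iw\,s_i\,\Iw$ fix $\HH_i$ pointwise, so $\theta_{s_i}$ is $\HH_i$-linear. The $q$ cosets in $\Iw\,s_i\,\Iw/\Iw$ move $E_i$ to the $q$ other lattices $E$ strictly between $E_{i-1}$ and $E_{i+1}$. By (\ref{harmonic}), the sum of the corresponding $y(E_{i-1},E)$ is $y(E_{i-1},E_{i+1})-y_i=y_{i+1}$. Therefore $\theta_{s_i}$ is the \emph{$\FC$-algebra automorphism} of $\HH$ given by
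\begin{equation}\label{burau}
y_i\mapsto q^{-1}y_{i+1},\qquad y_{i+1}\mapsto y_i+(1-q^{-1})y_{i+1},\qquad y_j\mapsto y_j\ \ (j\neq i,i+1).
\end{equation}

Now $t_a=r^{a-d}w$, where $w$ is the permutation with $w(i)=i+d-a$ for $i\leq a$ and $w(i)=i-a$ for $i>a$. The inversions of $w$ are the pairs $b\leq a<c$. So each step of a reduced expression of $w$ moves one of the first $a$ letters one place to the right, past one of the last $d-a$ letters. Apply (\ref{burau}) at each step. The class indexed by the letter moving right is multiplied by $q^{-1}$. The class indexed by the letter moving left keeps its coefficient, modulo the classes indexed by the current positions of the first $a$ letters. Finally $r^{a-d}$ returns all indices to their initial places. Hence $\theta_{t_a}$ is a ring automorphism of $\HH$ with
$$\theta_{t_a}y_i=q^{a-d}y_i\ \ (i\leq a),\qquad\theta_{t_a}y_i\in y_i+\Lambda y_1+\dots+\Lambda y_a\ \ (i>a).$$
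It acts on $\FC$ as $\Pi^{a-d}$ by (\ref{height}). The lemma follows by taking products.
\end{proof}

\begin{rak}
The matrices (\ref{burau}) are those of the Burau representation of the braid group. For $a=d-1$ the proof gives $\varphi\,\theta_{t_{d-1}}=1$ on $\HH$, a relation of Eichler--Shimura type. Polynomial relations of this type for general local Shimura varieties were obtained by Koshikawa \cite{Koshikawa} from the work of Fargues and Scholze. For another approach to correspondences on semistable models, through the weight spectral sequence, see Yoshida \cite{Yoshida}.
\end{rak}

\para{Principal series}\label{principal}
The next statement is all that section \ref{sec:proof} needs from this computation.

\begin{pro}
Let $\chi_1,\dots,\chi_d$ be unramified characters of $K^\times$, and let $\xi$ be an irreducible representation of $\Gamma$ occurring in $R^*_{\chi_1\times\dots\times\chi_d}$. Then $\xi$ is a character trivial on $\Gamma^0$, we have $\xi(\varphi)=\chi_d(\varpi)$, and $\{\chi_1,\dots,\chi_d\}$ is a cycle.
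\end{pro}

\begin{proof}
Put $T^0:=T\cap\Iw$, and let $N$ be the space of $T^0U$-invariant linear forms on $H^*_c$. It is a representation of $T/T^0\times\Gamma$. We first compare it with $\HH$, by the argument of Jacquet's lemma. Restriction to $(H^*_c)^\Iw$ is a $\Gamma$-equivariant map
$$\mathrm{res}:N\longrightarrow\HH(d-1).$$
Let $U^-$ be the lower unitriangular subgroup, and let $e$ denote the average over $\Iw=(\Iw\cap U)\,T^0\,(\Iw\cap U^-)$. For $f\in N$, we have $f(v)=f(ev)$ as soon as $v$ is fixed by $\Iw\cap U^-$. This applies to $v\in t_a^{-1}(H^*_c)^\Iw$ and gives $\mathrm{res}\circ t_a=\theta_{t_a}\circ\mathrm{res}$. The $\theta_{t_a}$ are bijective and the $t_a$ generate $T/T^0$, so the kernel of $\mathrm{res}$ is $T$-stable. A form in this kernel vanishes on all vectors fixed by $\Iw\cap U^-$, and any vector of $H_c^*$ has a $T$-translate fixed by $\Iw\cap U^-$. Hence $\mathrm{res}$ is injective.

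By Lemma \ref{hecke}, $N$ has therefore a finite $T\times\Gamma$-stable filtration, on whose graded pieces $N_J$ the group $\Gamma^0$ acts trivially and
$$\varphi=q^{|J|+1-d}\,\Pi,\qquad t_a=\big(q^{m_a(J)}\,\Pi\big)^{a-d}.$$

Write $\chi_1\times\dots\times\chi_d=\mathrm{Ind}_B^G\psi$, with $\psi=\bigotimes_a\chi_a\nu^{1-a}$. By d\'evissage along the cohomology of $R\Gamma_c\otimes^{\mathbb L}\Lambda$, the representation $\xi$ is a subquotient of
$$\Ext^*_{\Lambda G}(H^*_c,\mathrm{Ind}_B^G\psi)=\Ext^*_{\Lambda[T/T^0]}\big((H_c^*)_{T^0U},\psi\big)=\Ext^*_{\Lambda[T/T^0]}(\psi^{-1},N).$$
Here we used Frobenius reciprocity and the exactness of $T^0U$-coinvariants. So $\xi$ is a subquotient of $\Ext^*_{\Lambda[T/T^0]}(\psi^{-1},N_J)$ for some $J$. In particular it is trivial on $\Gamma^0$, and is a character since $\Gamma/\Gamma^0$ is abelian. On an Ext group over a commutative ring, the actions of the ring through the two arguments coincide. Writing $z:=\xi(\Pi)$ and $m_a:=m_a(J)$, we get
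$$\xi(\varphi)=q^{|J|+1-d}z,\qquad\psi(t_a)=(q^{m_a}z)^{d-a}\quad(0\leq a\leq d).$$
Since $\psi(t_{a-1}t_a^{-1})=q^{a-1}\chi_a(\varpi)$, this gives
$$\chi_a(\varpi)=z\,q^{-k_a},\qquad\text{where }\ k_a=\begin{cases}a-m_a-1&\text{if }a\notin J,\\ d-m_a&\text{if }a\in J.\end{cases}$$
As $a$ increases through $\{1,\dots,d\}\setminus J$, the integer $k_a$ takes the values $0,1,\dots,d-1-|J|$, the last one for $a=d$. As $a$ increases through $J$, it takes the values $d-1,d-2,\dots,d-|J|$. So the $\chi_a$ form a cycle, and $\chi_d(\varpi)=\xi(\varphi)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

A short exact sequence of representations of $G$ gives a long exact sequence for $R^*$, whose maps commute with $\Gamma$ and with $L$. This is the only homological tool in this section.

\subsection{The constituents of $R^*_\pi$}

\para{Properly induced representations}\label{induced}
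We now prove the observation announced in the introduction.

\begin{pro}
Let $0<n<d$, and let $\tau$ and $\tau'$ be representations of $\GL_n(K)$ and $\GL_{d-n}(K)$ with supports $\sG$ and $\sG'$. Let $\xi$ be an irreducible representation of $\Gamma$ occurring in $R^*_{\tau\times\tau'}$. Then $\xi$ is a character trivial on $\Gamma^0$, we have $\xi(\varphi)=\chi(\varpi)$ for some $\chi\in\sG'$, and $\sG$ and $\sG'$ together form a cycle.
\end{pro}

\begin{proof}
There are irreducible $\rho,\rho'$ with supports $\sG,\sG'$ and an integer $m$ such that $\xi$ occurs in $R^m_{\rho\times\rho'}$. Among the finitely many such triples, take one with $m$ minimal. By Fact \ref{classif} iii), there is an exact sequence
$$0\to\rho\times\rho'\to\chi_1\times\dots\times\chi_d\to Y\to0$$
with $\{\chi_1,\dots,\chi_n\}=\sG$ and $\{\chi_{n+1},\dots,\chi_d\}=\sG'$, where $Y$ is filtered by products of two irreducible representations with supports $\sG$ and $\sG'$. By minimality, $\xi$ does not occur in $R^{m-1}_Y$. So it occurs in $R^m_{\chi_1\times\dots\times\chi_d}$, and Proposition \ref{principal} applies.
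\end{proof}

\para{Vanishing}\label{vanishing}
We pass from products to irreducible representations.

\begin{cor}
\begin{enumerate}
\item If the support of $\mG$ is not a cycle, then $R^*_{Z(\mG)}=0$.
\item Every constituent of $R^*_{\pi_C}$ is of the form $\nu_D^j\otimes\nu_W^k$ with $j\in C$ and $k\in\Z/d\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
i) Otherwise, some irreducible $\xi$ occurs in $R^*_{Z(\mG)}$. Keeping $\xi$ and the support fixed, we may take $\lambda_\mG$ minimal. By Fact \ref{classif} ii), exactly one composition factor of $M(\mG)$ then contributes $\xi$, so $\xi$ occurs in $R^*_{M(\mG)}$. As $\mG$ has at least two segments, this contradicts Proposition \ref{induced}.

ii) Let $\xi$ be a constituent. Shrinking $C$, we may assume that $\xi$ occurs in no $R^*_{\pi_{C'}}$ with $C'\subsetneq C$. By (\ref{decomp}), $\xi$ then occurs in $R^*_{M_C}$, \emph{whatever the order of the segments}. If there were at least two segments, we could put either of them last. By Proposition \ref{induced}, each would contain the unramified character $\chi$ with $\chi(\varpi)=\xi(\varphi)$, whereas they are disjoint. So $C=\{j\}$ and $\pi_C=\nu^j\circ\det$, and we conclude by Fact \ref{tower}.
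\end{proof}

\subsection{The Lefschetz operator}

\para{Removing one segment}\label{main}
For $k\in\Z/d\Z$, let $F^n_k(\pi)\subseteq R^n_\pi$ be the simultaneous generalized eigenspace of $(\Pi,\varphi)$ for the eigenvalues $(1,q^{-k})$. Each $F_k^*$ again turns short exact sequences into long ones, and $L$ induces natural maps $F^n_k\to F^{n+2}_{k-1}$ compatible with them.

\begin{pro}
Assume that $0\in C$, and let $0\leq k\leq d-1$.
\begin{enumerate}
\item The space $F^*_k(\pi_C)$ is a line, placed in degree
$$n_C(k):=-2k+|C\cap[1,k]|-|C\cap[k+1,d-1]|.$$
\item If $k\notin C$, the map $L:F^*_k(\pi_C)\to F^{*+2}_{k-1}(\pi_C)$ is bijective.
\item If $k\in C$, this map is zero.
\end{enumerate}
\end{pro}

\begin{proof}
We prove i) and ii) by induction on $|C|$. For $C=\{0\}$ they are Fact \ref{tower} iii). Otherwise choose $a\in C$ with $0<a<d$, and use the notation of \ref{cut}.

By Corollary \ref{vanishing} ii), all the $F^*_k$ vanish on the $\pi_{C'}$ with $0\notin C'$. So the inclusion and the projection which exhibit $\pi_C$ as a subquotient of $Q$, or of $Q'$, induce isomorphisms
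$$F_k^*(Q)\simeq F^*_k(\pi_C)\simeq F_k^*(Q'),$$
and these commute with $L$. By Proposition \ref{induced}, we have $F_k^*(\tau\times\tau')=0$ if $k<a$, and $F^*_k(\tau'\times\tau)=0$ if $k\geq a$. The connecting homomorphisms of (\ref{seq1}) and (\ref{seq2}), respectively, now give
$$F^n_k(\pi_C)\simeq\begin{cases}F_k^{n+1}(\pi_{C\setminus\{a\}})&\text{if }k<a,\\[2pt] F_k^{n-1}(\pi_{C\setminus\{a\}})&\text{if }k\geq a.\end{cases}$$
This proves i). If $k\notin C$, then $k\neq0,a$, so $k-1$ and $k$ fall under the same case. The isomorphisms for $F_k$ and $F_{k-1}$ then come from the same exact sequence, and therefore commute with $L$. This proves ii).

Point iii) follows from i), because $L$ raises degrees by $2$. Indeed, $n_C(k-1)=n_C(k)$ if $k\in C\setminus\{0\}$, while $n_C(d-1)-n_C(0)=2(|C|-d)\leq0$.
\end{proof}

\para{End of the proof}
Let $\pi$ be irreducible and unipotent. If its support is not a cycle, both sides of the theorem are zero, by (\ref{LJzero}) and Corollary \ref{vanishing} i). If it is a cycle, we may assume that $\pi=\pi_C$, because both sides behave in the same way under unramified twists.

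By Corollary \ref{vanishing} ii), $R^*_\pi$ is the sum of the generalized eigenspaces of $(\Pi,\varphi)$ for the eigenvalues $(q^{-j},q^{-k})$, with $j\in C$ and $k\in\Z/d\Z$. For each $j\in C$, write $\pi=(\nu^j\circ\det)\otimes\pi_{C-j}$, and apply Proposition \ref{main} to $C-j$ together with Fact \ref{tower} ii). We obtain a basis $(v_{j,k})_{j\in C,\,k\in\Z/d\Z}$ of $R^*_\pi$ such that
$$\Pi v_{j,k}=q^{-j}v_{j,k},\qquad\varphi v_{j,k}=q^{-k}v_{j,k},\qquad Lv_{j,k}=\begin{cases}v_{j,k-1}&\text{if }k\notin C,\\0&\text{if }k\in C.\end{cases}$$
Since $C$ is the set of first terms of the segments of $\pi$, paragraph \ref{corresp} and (\ref{LJC}) show that $|\LJ(\pi)|\otimes(\sigma^{\rm ss}(\pi),L(\pi))$ has a basis satisfying the same formulas. On both sides, all constituents are characters trivial on $\Gamma^0$, and such a character is determined by its values on $\Pi$ and $\varphi$. Hence, for every $m$, the kernels of $L^m$ on the two sides have the same class in the Grothendieck group of $\Gamma$. This is the assertion of the theorem.\qed

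\begin{rak}
The proof also yields the graded results \cite[Thms 4.1.3 and 4.2.2]{Dat}. In the notation used there, $n_C(k)=1-d-\partial_I(k)$, where $I$ is the complement of $C$.
\end{rak}

\end{document}
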